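\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[teor]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\defi}{\stackrel{\hbox{\tiny def}}{=}}

\begin{document}

\title[Extremal genealogy without path localization]
{The genealogy of extremal particles of Branching Brownian Motion
without path localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Branching Brownian Motion is the basic example of a random field with
hierarchical correlations. Arguin, Bovier and Kistler proved that, with
high probability, any two of its extremal particles at time $t$ have
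separated either close to time $0$ or close to time $t$. We give a short
proof of this theorem which uses no information on the paths of the
particles. An elementary inequality bounds the chance of a separation at
time $s$ by means of the sum of two independent maxima, taken at times
$s$ and $t-s$. The theorem then follows from one exponential moment of
the centered maximum and the fact that $3/(2\sqrt2)>1$. To keep the proof
self-contained, we derive this moment from an explicit supersolution of
the Fisher-KPP equation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Branching Brownian Motion (BBM) starts from one particle at the origin.
Every particle moves as a standard Brownian motion and, at rate one,
splits into a random number of children, who start from the position of
their parent and follow the same rules independently. The number of
children is $j\geq1$ with probability $p_j$, and we assume that
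\[
\sum_{j} j\,p_j=2,\qquad K\defi\sum_{j} j(j-1)p_j<\infty .
\]
We write $x_1(t),\dots,x_{n(t)}(t)$ for the positions at time $t$, so
that $\E\, n(t)=\ee^t$, and we set
\[
M(t)\defi\max_{k\leq n(t)}x_k(t),\qquad v(t,x)\defi\PP[M(t)>x].
\]
By McKean's representation \cite{mckean,bramson}, the function $v$ is
continuous on $[0,\infty)\times\R$ except at $(0,0)$, and for $t>0$ it is
a classical solution of the Fisher-KPP (F-KPP) equation
\begin{equation}\label{kpp}
v_t=\frac12v_{xx}+\sum_{j}p_j\big(1-(1-v)^j\big)-v,
\qquad v(0,x)=\mathbf 1_{\{x<0\}} .
\end{equation}
Bramson \cite{bramson,bramson_monograph} showed that $M(t)-m(t)$
converges in law, where
\begin{equation}\label{centering}
m(t)\defi\sqrt2\,t-c\log t,\qquad c\defi\frac{3}{2\sqrt2}.
\end{equation}
Shorter routes to the logarithmic correction were later found by Roberts
\cite{roberts} and, on the analytic side, by Hamel, Nolen, Roquejoffre
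and Ryzhik \cite{hnrr}.

The particles at a bounded distance from $m(t)$ are called
\emph{extremal}. Their genealogy was determined by Arguin, Bovier and
Kistler \cite{abk}: with high probability, the lineages of two such
particles separate either at the very beginning or at the very end of
$[0,t]$. This dichotomy underlies the cluster structure of the limiting
extremal process, identified in \cite{abbs,abk_extremal}.

The proof in \cite{abk} confines the paths of extremal particles to a
tube, by means of three envelopes and fine estimates on Brownian bridges,
and then counts the pairs of paths in the tube. Mallein \cite{mallein}
gave a simpler argument, valid for branching random walks, which rests on
a bent barrier and ballot estimates. Flath \cite{flath} recently proved a
quantitative version for particles that are extremal at two different
times, again by localizing their paths. The analogous statement for the
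two-dimensional Gaussian free field is due to Ding and Zeitouni
\cite{ding_zeitouni}. All the proofs for branching processes that we know
of count pairs of particles whose paths stay below a barrier.

In this work we show that the paths can be ignored altogether. The proof
involves no barrier, no Brownian bridge and no change of measure. Apart
from \eqref{kpp} and the Markov property, it uses none of the results
quoted above. It does not, on the other hand, recover the localization
theorems of \cite{abk}.

\section{Main results}

\subsection{The genealogy of extremal particles}

For two particles $i\neq j$ alive at time $t$, let $Q_t(i,j)$ be the time
at which their last common ancestor splits, and put $Q_t(i,i)=t$. For a
level $z\in\R$ and an interval $I\subset(0,t)$, consider the event
\[
\mathcal A_t(z,I)\defi
\big\{\exists\, i,j\leq n(t):\ x_i(t)>z,\ x_j(t)>z,\ Q_t(i,j)\in I\big\}.
\]

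\begin{teor}[Genealogy of extremal particles]\label{main}
For every $a\in\R$,
\[
\lim_{r\to\infty}\ \sup_{t>2r}\
\PP\Big[\mathcal A_t\big(m(t)-a,\,(r,t-r)\big)\Big]=0 .
\]
In particular, for every compact $D\subset\R$,
\[
\lim_{r\to\infty}\ \sup_{t>3r}\
\PP\Big[\exists\, i,j:\ x_i(t),x_j(t)\in m(t)+D,\
Q_t(i,j)\in(r,t-r)\Big]=0 .
\]
\end{teor}

The second assertion is Theorem 2.1 of \cite{abk}. It follows from the
first on choosing $a$ with $D\subset(-a,\infty)$. The proof is given in
Section \ref{sec_main}, and relies on the two propositions which we state
next.

\subsection{Splitting times and the maximal displacement}

The first proposition reduces the genealogy to the law of the maximum. We
denote by $M'$ the maximum of an independent copy of the BBM.

\begin{prop}[Splitting inequality]\label{splitting}
For all $t,\ell>0$, all $z,h\in\R$ and every interval $I\subset(0,t)$,
\begin{equation}\label{splitting_ineq}
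\begin{aligned}
\PP\big[\mathcal A_t(z,I)\big]\leq{}&\PP\big[M(t+\ell)>z+h\big]\\
&+\frac{K}{2\,\PP[M(\ell)>h]}\int_I\PP\big[M(s)+M'(t-s)>z\big]\,\dd s .
\end{aligned}
\end{equation}
\end{prop}

Let us explain the mechanism. Suppose that, given the configuration at
time $s$, particle $k$ has probability $\alpha_k$ of having a descendant
above $z$ at time $t$. Splittings in which two children both succeed then
occur at a rate of at most $\frac K2\sum_k\alpha_k^2$. One would like to
replace this sum by $\max_k\alpha_k$, whose mean is exactly the integrand
in \eqref{splitting_ineq}. The obstacle comes from the rare
configurations in which $\sum_k\alpha_k$ is large. But in such a
configuration many particles reach $z$, and one of their descendants is
likely to exceed $z+h$ a little later. Forbidding this costs only the
first term in \eqref{splitting_ineq}. It takes the place of the barrier.

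Two ingredients here are borrowed. Letting the process run for some extra
time, so that many high particles produce a very high one, is the device
behind the local finiteness statement \cite[Prop.~2.7]{abk}, where it is
credited to a referee. It is akin to the sprinkling used in
\cite{ding_zeitouni}. Summing over the time of the splitting is the usual
way to count pairs, as in \cite[Lemma 10]{bramson}. What we add is the
combination of the two, which leaves only the rightmost particle at time
$s$.

The second proposition controls the maximum.

\begin{prop}[Right tail]\label{tail}
For all $t>0$ and $y\geq1$,
\begin{equation}\label{tail_ineq}
\PP\big[M(t)>m(t)+y\big]\leq \ee^{9}\,y\,\ee^{-\sqrt2\,y}.
\end{equation}
Consequently,
\begin{equation}\label{moment}
\Gamma\defi\sup_{t>0}\ \E\big[\ee^{M(t)-m(t)}\big]<\infty .
\end{equation}
\end{prop}

Bounds of this type are well known and go back to Bramson
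\cite{bramson,bramson_monograph}; see \cite{chataignier} for a recent
probabilistic treatment. One of them is also the starting point of
\cite{abk}. Their probabilistic proofs use barriers, so we include a
different proof to show that no path estimate is hidden in
\eqref{moment}. It follows the strategy of \cite{hnrr}, which is to
compare $v$ with the linearized equation on a moving half-line. The
linear problem need not be analyzed, because a supersolution can be
written in closed form.

Only \eqref{moment} will be used. Its role is seen from the identity
\begin{equation}\label{defect}
m(t)-m(s)-m(t-s)=c\log\frac{s(t-s)}{t},\qquad 0<s<t .
\end{equation}
The sum $M(s)+M'(t-s)$ pays the logarithmic correction twice, and so
typically falls short of $m(t)$ by the amount \eqref{defect}. The chance
of making up this deficit is integrable in $s$, since $c^2=9/8>1$.

Propositions \ref{splitting} and \ref{tail} are proved in Section
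\ref{sec_props}.

\section{A property of the F-KPP equation}

We need one standard consequence of the maximum principle. Since
$1-(1-v)^j\leq jv$ and the mean number of children is $2$, equation
\eqref{kpp} gives
\begin{equation}\label{sub}
v_t\leq\tfrac12v_{xx}+v,\qquad t>0 .
\end{equation}

\begin{lem}[Comparison]\label{comparison}
Let $g:[0,\infty)\to\R$ be continuous with $g(0)<0$, and let
$G\defi\{(t,x):t\geq0,\ x\geq g(t)\}$. Let $w\geq0$ be a smooth function
on a neighborhood of $G$, or merely on $G$ itself, such that
\begin{itemize}
\item[1.] $w_t\geq\frac12w_{xx}+w$ for $t>0$ and $x>g(t)$;
\item[2.] $w(t,g(t))>1$ for $t\geq0$, and $w(0,x)>1$ for
$g(0)\leq x\leq0$.
\end{itemize}
Then $v\leq w$ on $G$.
\end{lem}

\begin{proof}
Fix $T>0$, and consider $u\defi\ee^{-2t}(v-w)$ on $G\cap\{t\leq T\}$. As
$v\leq1$, the positive part $u^+$ vanishes for $t=0$, for $x=g(t)$, and
near $(0,0)$. In particular it is continuous. It also tends to zero as
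$x\to\infty$, uniformly in $t\leq T$, because a union bound gives
$v(t,x)\leq\ee^t\,\PP[B_t>x]$ with $B$ a standard Brownian motion. If
$u^+$ is not identically zero, $u$ therefore attains a positive maximum
at a point with $0<t\leq T$ and $x>g(t)$. At that point $u_t\geq0$ and
$u_{xx}\leq0$, whereas \eqref{sub} and the first assumption give
$u_t-\frac12u_{xx}\leq-u<0$. This is a contradiction.
\end{proof}

\section{The genealogy of extremal particles: proof}\label{sec_main}

\begin{proof}[Proof of Theorem \ref{main}]
Let $t>2r>0$. We apply Proposition \ref{splitting} with $z=m(t)-a$ and
$I=(r,t-r)$, and bound both terms by Markov's inequality and
\eqref{moment}. Since $m(t+\ell)\leq m(t)+\sqrt2\,\ell$,
\[
\PP\big[M(t+\ell)>z+h\big]\leq\Gamma\,\ee^{a+\sqrt2\ell-h}.
\]
By independence and \eqref{defect},
\[
\PP\big[M(s)+M'(t-s)>z\big]
\leq\Gamma^2\,\ee^{m(s)+m(t-s)-z}
\leq\Gamma^2\,\ee^{a}\Big(\frac{2}{\min\{s,t-s\}}\Big)^{c}.
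\]
As $c>1$, integrating over $I$ gives
\begin{equation}\label{final}
\sup_{t>2r}\PP\big[\mathcal A_t(z,I)\big]
\leq\Gamma\,\ee^{a+\sqrt2\ell-h}
+\frac{2^cK\,\Gamma^2\,\ee^a}{(c-1)\,\PP[M(\ell)>h]}\;r^{1-c}.
\end{equation}
Take $\ell=1$, let $r\to\infty$, and then let $h\to\infty$.
\end{proof}

\begin{rem}
The bound \eqref{final} also yields a rate. Following one line of descent
shows that $\PP[M(\ell)>2\ell]\geq\PP[B_\ell>2\ell]\geq\kappa\,\ee^{-3\ell}$
for all $\ell>0$, with a numerical constant $\kappa>0$. For $r>1$, choose
$h=2\ell$ and $\ell=\frac27(c-1)\log r$. The right-hand side of
\eqref{final} is then at most $C\ee^a r^{-(c-1)/7}$, where $C$ depends
only on the offspring law. We have not tried to optimize the exponent,
which is far smaller than the one obtained in \cite{flath} for the
two-time problem.
\end{rem}

\section{Splitting times and the maximal displacement: proofs}
\label{sec_props}

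\subsection{The splitting inequality}

\begin{proof}[Proof of Proposition \ref{splitting}]
We count every particle among its own descendants. Call a splitting which
occurs at a time $s\in I$ \emph{good} if
\begin{itemize}
\item[(i)] at least two of the children have a descendant above $z$ at
time $t$, and
\item[(ii)] apart from these children and their siblings, no particle
alive at time $s$ has a descendant above $z+h$ at time $t+\ell$.
\end{itemize}
Let $N$ be the number of good splittings. If the pair $i,j$ realizes
$\mathcal A_t(z,I)$ and $M(t+\ell)\leq z+h$, then the splitting of the
last common ancestor of $i$ and $j$ is good. Hence
\begin{equation}\label{first_step}
\PP\big[\mathcal A_t(z,I)\big]\leq\PP\big[M(t+\ell)>z+h\big]+\E N .
\end{equation}

For $s\in I$ and $k\leq n(s)$, put
\[
\alpha_k\defi v\big(t-s,\,z-x_k(s)\big),\qquad
\beta_k\defi v\big(t+\ell-s,\,z+h-x_k(s)\big).
\]
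These are the conditional probabilities that particle $k$ has a
descendant above $z$ at time $t$, respectively above $z+h$ at time
$t+\ell$. The Markov property at time $t$, applied to the rightmost
descendant of $k$, shows that
\begin{equation}\label{sprinkle}
\beta_k\geq q\,\alpha_k,\qquad q\defi\PP[M(\ell)>h]>0 .
\end{equation}

The successive splitting times of the BBM are stopping times. Condition
on the past up to and including one of them, at which, say, particle $k$
splits into $j$ children. The $j$ children and the particles $k'\neq k$
then start independent BBMs. By a union bound over pairs of children, the
splitting is good with conditional probability at most
\[
\binom j2\,\alpha_k^2\prod_{k'\neq k}(1-\beta_{k'}),
\]
where the indices refer to the configuration just before the splitting.
Each living particle splits into $j$ children at rate $p_j$, and
$\sum_jp_j\binom j2=K/2$. Summing over all splittings (that is, using the
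compensation formula for the Poisson clocks), we obtain
\begin{equation}\label{count}
\E N\leq\frac K2\int_I
\E\Big[\sum_{k\leq n(s)}\alpha_k^2\prod_{k'\neq k}(1-\beta_{k'})\Big]\dd s .
\end{equation}

Now comes the key step. By \eqref{sprinkle},
\[
\sum_{k}\alpha_k^2\prod_{k'\neq k}(1-\beta_{k'})
\leq\frac{\max_k\alpha_k}{q}\,\sum_k\beta_k\prod_{k'\neq k}(1-\beta_{k'})
\leq\frac{\max_k\alpha_k}{q},
\]
because the last sum is the probability that exactly one of a family of
independent events, of probabilities $\beta_k$, occurs. Finally, $v$ is
nonincreasing in $x$, so that
\[
\E\big[\max_k\alpha_k\big]=\E\big[v\big(t-s,\,z-M(s)\big)\big]
=\PP\big[M(s)+M'(t-s)>z\big].
\]
Together with \eqref{first_step} and \eqref{count}, this is
\eqref{splitting_ineq}.
\end{proof}

\subsection{The right tail}

\begin{proof}[Proof of Proposition \ref{tail}]
For $t\geq0$, define
\[
\sigma(t)\defi t+1+6\sqrt{t+1},\qquad
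b(t)\defi\sqrt2\,t-2c\log\big(\sqrt{t+1}+6\big).
\]
These functions are chosen so that
\begin{equation}\label{choices}
b'=\sqrt2-\frac c\sigma,\qquad
\sigma'-1=\frac{3}{\sqrt{t+1}}\geq\frac{2c}{\sqrt\sigma},\qquad
b(t)\leq m(t)\quad(t>0).
\end{equation}
We claim that Lemma \ref{comparison} applies to $g\defi b+1$ and
\[
w(t,x)\defi\ee^9\,y\,\exp\Big(-\sqrt2\,y-\frac{y^2}{2\sigma(t)}\Big),
\qquad y\defi x-b(t)\geq1 .
\]
Since $\sigma\geq7$ and $5\sqrt2+25/14<9$, we have $w>1$ whenever
$1\leq y\leq5$. As $b(0)=-2c\log7\in(-5,-1)$, this gives $g(0)<0$ and the
second assumption of the lemma.

For the first assumption, write $\psi\defi\sqrt2+y/\sigma$. Then
\[
\frac{w_t}{w}=b'\Big(\psi-\frac1y\Big)+\frac{\sigma'y^2}{2\sigma^2},
\qquad
\frac{w_{xx}}{w}=\psi^2-\frac{2\psi}{y}-\frac1\sigma ,
\]
and therefore
\[
\frac{w_t-\frac12w_{xx}-w}{w}
=\frac{\psi-b'}{y}+\Big(b'\psi-\frac{\psi^2}{2}-1\Big)
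+\frac1{2\sigma}+\frac{\sigma'y^2}{2\sigma^2}.
\]
By the formula for $b'$ in \eqref{choices}, the first two terms are
\[
\frac{\psi-b'}{y}=\frac1\sigma+\frac{c}{\sigma y},\qquad
b'\psi-\frac{\psi^2}{2}-1
=-\frac{\sqrt2\,c}{\sigma}-\frac{cy}{\sigma^2}-\frac{y^2}{2\sigma^2}.
\]
The constant multiples of $1/\sigma$ cancel, precisely because
$\sqrt2\,c=3/2$. Setting $\xi\defi y/\sqrt\sigma$ and using the bound on
$\sigma'-1$ in \eqref{choices}, we are left with
\[
\frac{w_t-\frac12w_{xx}-w}{w}
=\frac{c}{\sigma y}-\frac{cy}{\sigma^2}+\frac{(\sigma'-1)y^2}{2\sigma^2}
\geq\frac{c}{\sigma y}\big(1-\xi^2+\xi^3\big)\geq0,
\]
since $\xi^2\leq\max\{1,\xi^3\}$. This proves the claim.

It follows that, for $t>0$ and $y\geq1$,
\[
v\big(t,m(t)+y\big)\leq v\big(t,b(t)+y\big)\leq w\big(t,b(t)+y\big)
\leq\ee^9\,y\,\ee^{-\sqrt2\,y},
\]
which is \eqref{tail_ineq}. Hence
$\Gamma\leq\ee+\ee^9\int_1^\infty y\,\ee^{-(\sqrt2-1)y}\,\dd y<\infty$.
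\end{proof}

\end{document}
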